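\documentclass[12pt,a4paper,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb R}
\newcommand\U{\mathcal U}
\newcommand\dist{\operatorname{dist}}

\title[Five geodesics and the diameter]{Five geodesics and the diameter of a $2$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We prove that a Riemannian $2$-sphere of diameter $D$ carries a
\emph{simple} closed geodesic of length at most $7D/2$. We also prove
that the geodesics of a Zoll $2$-sphere, Riemannian or reversible
Finsler, have length at most $5D/2$, and we construct Finsler examples
approaching $12D/5$. Both upper bounds come from a configuration of
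five minimizing geodesics with common endpoints, whose existence is
forced by the hairy ball theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Simple closed geodesics and Zoll spheres}

Let $D$ be the diameter of a Riemannian $2$-sphere, and $L$ the least
length of a nontrivial closed geodesic on it. C.~Croke \cite{Cr} showed
that $L\le 9D$. After work of M.~Maeda \cite{Ma}, the constant was
lowered to $4$ by A.~Nabutovsky and R.~Rotman \cite{NR02} and by
S.~Sabourau \cite{Sa}. The geodesic found in these last two papers may
cross itself. For simple closed geodesics the known bound is $5D$. It is
due to Nabutovsky and Rotman; see \cite[Section~1]{LNR}, where it is
also explained why the method giving $4D$ does not seem to apply. In
nonnegative curvature, I.~Adelstein and F.~Vargas Pallete \cite{AV}
obtained the bound $3R$, where $R=\min_p\max_q\dist(p,q)$ is the radius.

Our first result improves the bounds $5D$ and $4D$ at once.

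\begin{theorem}\label{simple}
Every smooth Riemannian $2$-sphere of diameter $D$ has a simple closed
geodesic of length at most $7D/2$.
\end{theorem}

The constant was once expected to be $2$. F.~Balacheff, C.~Croke and
M.~Katz \cite{BCK} disproved this by means of \emph{Zoll metrics}, those
whose geodesics are all periodic with one and the same least period
$L$. Their examples are small deformations of the round metric, supplied
by V.~Guillemin's theorem \cite{Gu}. It is natural to ask how large
$L/D$ can be for an arbitrary Zoll metric. For reversible Finsler
metrics, always assumed smooth and strongly convex, we locate the answer
between $2.4$ and $2.5$. For $L/R$ we find it exactly.

\begin{theorem}\label{zoll}
Every Riemannian or reversible Finsler Zoll metric on $S^2$ satisfies
$L\le 5D/2$ and $L\le 3R$.
\end{theorem}

\begin{theorem}\label{examples}
For each $\epsilon>0$ there is a reversible Finsler Zoll metric on $S^2$
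with $L>(12/5-\epsilon)D$, and one with $L>(3-\epsilon)R$.
\end{theorem}

We do not determine the optimal constants for the diameter. Moreover,
the metrics of Theorem~\ref{examples} are not Riemannian, so they do not
improve the Riemannian lower bound of \cite{BCK}.

Both upper bounds rest on one topological statement. A \emph{segment} is
a nonconstant minimizing geodesic. Two distinct segments from $p$ to $q$
meet only at their endpoints. They bound two closed discs, which we call
complementary \emph{lunes}.

\begin{definition}\label{adm}
Given a family $\U$ of open subsets of $S^2$, call a set \emph{small} if
it lies in a member of $\U$. The family is \emph{admissible} if
\begin{enumerate}
\item no two of its members cover $S^2$;
\item every segment is small;
\item of any two complementary lunes, one is small.
\end{enumerate}
\end{definition}

\begin{theorem}\label{five}
Let $\U$ be admissible for a reversible Finsler metric on $S^2$. Then
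there are two points joined by five segments, such that among the five
lunes into which they cut the sphere, the union of any two adjacent ones
is small.
\end{theorem}

The idea of cutting the sphere into lunes goes back to \cite{Cr}. That
of choosing a small side for every short curve is modelled on the
tangles of N.~Robertson and P.~Seymour \cite{RS}.

Theorem~\ref{five} is proved in Section~\ref{sfive}.
Sections~\ref{scross} and \ref{ssimple} establish Theorem~\ref{simple}.
The last two sections, which do not depend on these two, deal with Zoll
metrics. We write $|c|$ for the length of a curve $c$.

\section{Small lunes and the hairy ball theorem}\label{sfive}

Fix an admissible family and an orientation of $S^2$. In the Finsler
case, measure angles with an auxiliary Riemannian metric. A geodesic
from $p$ does not minimize beyond a point joined to $p$ by two segments.
Hence a segment from a vertex $p$ of a lune to an interior point of the
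lune stays in its interior after leaving $p$.

Let $u\ne v$ be unit vectors at $p$ whose geodesics have the same cut
point. Denote by $[u,v]$ the counterclockwise arc of unit vectors from
$u$ to $v$, by $(u,v)$ its interior, and by $X(u,v)$ the lune which
leaves $p$ through this arc. We write $u\prec v$ if $X(u,v)$ is small.
Exactly one of $u\prec v$ and $v\prec u$ holds. For vectors with a
common cut point, inclusion of lunes gives
\begin{equation}\label{between}
u\prec v,\quad w\in(u,v)\quad\Longrightarrow\quad u\prec w\prec v .
\end{equation}
A triple is \emph{cyclic} if $u_0\prec u_1\prec u_2\prec u_0$. By
\eqref{between} it is then in counterclockwise order, and its segments
cut the sphere into three small lunes.

\begin{lemma}\label{cont}
Let $X(u_k,v_k)$ be lunes with $u_k\to u$ and $v_k\to v$. The base
points are allowed to vary.
\begin{enumerate}
\item If $u\ne v$, then for large $k$ we have $u_k\prec v_k$ if and only
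if $u\prec v$.
\item If the arcs $[u_k,v_k]$ shrink to a point, then $u_k\prec v_k$ for
large $k$.
\item A limit of cyclic triples is cyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $u$ and $v$ have the same cut point. Let $Y$ be $X(u,v)$ in
case (1), and the limit segment in case (2). We claim that any open set
$U\supset Y$ contains $X(u_k,v_k)$ for large $k$. Choose a point $x$
close to the base point, in a direction outside the limit arc. Since
$S^2\setminus Y$ is connected, it contains a compact connected set $C$
which contains $x$ and $S^2\setminus U$. For large $k$, the boundary of
$X(u_k,v_k)$ misses $C$, and $x\notin X(u_k,v_k)$. The claim follows.
It gives (2) and, applied to both complementary lunes, (1).

For (3) it remains to see that the three limit vectors are distinct. If
$u_0=u_1\ne u_2$, then (1) gives $u_0\prec u_2\prec u_0$, which is
impossible. If all three coincide, then one of the three small lunes has
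angle tending to $2\pi$. Its complementary lune is eventually small by
(2), again a contradiction.
\end{proof}

The next proof descends along the cut locus of $p$; compare
\cite{NR05}.

\begin{lemma}\label{triple}
There is a cyclic triple at every point $p$. All cyclic triples at $p$
have the same cut point $q(p)$.
\end{lemma}

\begin{proof}
Some lune has a vertex at $p$. Otherwise the initial direction of the
segment from $p$ would be a continuous circle-valued function on the
disc $S^2\setminus\{p\}$, of degree one on a small circle around $p$.

By Lemma~\ref{cont}, among the lunes at $p$ which are not small there is
one of least angle, say $Y=X(u,v)$. Let $q$ be its other vertex. If some
$w\in(u,v)$ has cut point $q$, then $u\prec w\prec v\prec u$ by
minimality, as desired.

Suppose there is no such $w$. Choose paths $\sigma_k$ converging to $q$,
which run through the interior of $Y$ from an interior point of one side
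to an interior point of the other. For large $k$, each segment from $p$
to a point of $\sigma_k$ has direction close to $u$ or close to $v$, and
both cases occur. By connectedness, some point of $\sigma_k$ is reached
by segments of both kinds. This point is interior to $Y$. So the two
directions $u_k,v_k$ lie in $(u,v)$, and they converge to $u,v$. By
Lemma~\ref{cont}, the lune $X(u_k,v_k)$ is eventually not small. This
contradicts the choice of $Y$.

Finally, let two cyclic triples at $p$ have different cut points. The
cut point of the second is interior to one of the three small lunes $X$
of the first, so its three segments lie in $X$. The connected set
$S^2\setminus X$ then lies in one of the three small lunes of the
second triple. Thus two small sets cover $S^2$, which is excluded.
\end{proof}

\begin{remark}\label{local}
Lemma~\ref{triple} uses conditions (2) and (3) of Definition~\ref{adm}
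only for segments and lunes issuing from $p$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{five}]
Assume that no five such segments exist. We will construct a nowhere
vanishing vector field.

Fix $p$ and a cyclic triple $(u_0,u_1,u_2)$ at $p$, with indices modulo
$3$. Define three \emph{blocks}
\[
B_i=\{v : u_{i-1}\prec v\prec u_{i+1}\}\subset(u_{i-1},u_{i+1}).
\]
They are closed by Lemma~\ref{cont}(3), and $u_i\in B_i$. They partition
the set of vectors with cut point $q(p)$. Indeed, such a vector
$v\in(u_0,u_1)$ satisfies $u_0\prec v\prec u_1$. It lies in $B_0$ if
$u_2\prec v$, and in $B_1$ if $v\prec u_2$.

We claim that
\begin{equation}\label{blocks}
v\prec w\quad\text{for all } v\in B_i,\ w\in B_{i+1}.
\end{equation}
Take $i=0$. Suppose first that $v\in[u_0,u_1)$. Then
$w\notin(u_0,v)$, since otherwise $w\prec u_2$ would give $v\prec u_2$.
Hence $u_0\prec w$ gives $v\prec w$. Next, if $v\in(u_2,u_0)$ and
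$w\in(u_0,u_1]$, then $v\prec u_1$ gives $v\prec w$. In the remaining
case, the five vectors $v,u_0,u_1,w,u_2$ are in counterclockwise order.
If \eqref{blocks} failed, we would have
\[
v\prec u_1,\quad u_0\prec w,\quad u_1\prec u_2,\quad w\prec v,\quad
u_2\prec u_0 .
\]
This is precisely the configuration which we have excluded.

By \eqref{blocks}, one vector from each block always forms a cyclic
triple. The blocks therefore lie in three disjoint closed arcs. Let
$J_i(p)\supset B_i$ be the smallest such arcs. Conversely, every cyclic
triple meets all three blocks. It cannot meet exactly two, by
\eqref{blocks}. Nor can it lie in a single block $B_i$: its first vector
$v$ along $J_i(p)$ satisfies $v\prec u_{i+1}$, hence $v\prec w$ for both
other vectors $w$. Consequently the three arcs depend only on $p$, up to
cyclic relabelling.

By Lemma~\ref{cont}(3) and compactness, if $p'$ is close to $p$, then
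every cyclic triple at $p'$ is close to a cyclic triple at $p$. Varying
one vector of the triple at a time, we see that the arcs at $p'$ have a
unique labelling for which each $J_i(p')$ lies in a small neighbourhood
of $J_i(p)$. These labellings make the set of all the arcs into a
three-sheeted covering of $S^2$. The covering is trivial. So we can
select one arc $J(p)$ at each point, in such a way that $J(p')$ lies in
any prescribed neighbourhood of $J(p)$ when $p'$ is close enough to $p$.

Near each point there is thus a continuous unit vector field avoiding
the arcs $J$. The complement of $J(p)$ in the unit circle is an open
interval, on which the angle is an affine coordinate. Averaging the
local fields in this coordinate with a partition of unity, we obtain a
continuous unit vector field on $S^2$. This is absurd.
\end{proof}

\section{Crossing a convex lune}\label{scross}

In this section and the next, the metric is Riemannian. We fix
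$\Lambda>7D/2$ and assume that
\begin{equation}\label{none}
\text{no simple closed geodesic has length at most }\Lambda .
\end{equation}
We use M.~Grayson's theorem \cite{Gr}: under the curve shortening flow,
a smooth simple closed curve on $S^2$ stays simple, and either shrinks
to a point in finite time or subconverges to a simple closed geodesic.
By \eqref{none}, the first alternative holds for curves of length at
most $\Lambda$.

\begin{proposition}\label{cross}
Let $Z$ be a lune with vertices $p,q$, both of whose angles are at most
$\pi$. Suppose that a third segment $\gamma$ from $p$ to $q$ divides it
into lunes $X_1$ and $X_2$. Then for $i=1$ or $i=2$, the two sides of
$X_i$ are homotopic within $X_i$, with fixed endpoints, through paths of
length at most $5D/2$.
\end{proposition}

Put $d=|\gamma|\le D$. We first foliate $Z$ by convex curves. By
\eqref{none}, at least one angle of $Z$ is less than $\pi$. Round off
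each such corner from the inside, within a tiny convex ball. This gives
a smooth disc $Z_0\subset Z$, whose boundary has length at most $2d$ and
geodesic curvature $k\ge0$, not identically zero. Apply the curve
shortening flow. By the strong maximum principle, $k>0$ at all positive
times. We obtain strictly nested discs $Z_t$, $0\le t<T$, shrinking to a
point $z$, with $|\partial Z_t|\le 2d$. Let $\phi\colon Z_0\to[0,T]$ be
the continuous function equal to $t$ on $\partial Z_t$ and to $T$ at
$z$.

A geodesic in the interior of $Z$ cannot leave $Z_0$ through a rounded
corner and return, by convexity. If it meets the interior of $Z_0$, it
cannot touch any $\partial Z_t$ from the inside. Hence such a geodesic
meets each $Z_t$ in an interval, possibly empty, and $\phi$ has no
interior local minimum along it. In particular, the endpoints of these
intervals vary continuously with $t$.

By symmetry assume $z\in X_2$. Let $t_*$ be the maximum of $\phi$ on
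$\gamma$, attained at a single point $o$. For $t<t_*$ set
\[
I_t=\gamma\cap Z_t,\qquad a_t=\partial Z_t\cap X_1,\qquad
b_t=\partial Z_t\cap X_2 .
\]
Replacing the interval $I_t$ of $\gamma$ by $a_t$ or by $b_t$ gives
paths $P_t\subset X_1$ and $Q_t\subset X_2$ from $p$ to $q$. Their
lengths are $d+A(t)$ and $d+B(t)$, where
\[
A(t)=|a_t|-|I_t|,\qquad B(t)=|b_t|-|I_t| .
\]
The paths $P_0$ and $Q_0$ differ from the sides of $Z$ only in the tiny
balls. They are thus homotopic to these sides through paths of length
less than $2D$.

The key point is that the two excesses cannot both be large, even at
different times.

\begin{lemma}\label{budget}
For all $s,t<t_*$ we have $A(s)+B(t)\le 2d$.
\end{lemma}

\begin{proof}
By the first variation formula, the derivative of $|a_t|$ is
$-\int_{a_t}k^2$ plus two boundary terms. These are bounded by the
speeds of the endpoints of $I_t$, whose sum is $-\frac{d}{dt}|I_t|$.
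Hence $|a_t|+|I_t|$ is nonincreasing, and so is $|b_t|+|I_t|$. For
$s\le t$ we get
\[
A(s)+B(t)\le A(s)+|b_t|+|I_t|\le A(s)+|b_s|+|I_s|=|\partial Z_s|\le 2d.
\]
The case $t\le s$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cross}]
As $t\to t_*$, the arcs $a_t$ shrink to $o$, so $P_t\to\gamma$. If
$A\le 3D/2$ throughout, the paths $P_t$ provide the homotopy in $X_1$.
Otherwise Lemma~\ref{budget} gives
\begin{equation}\label{Bsmall}
B(t)\le D/2\qquad\text{for all }t<t_* ,
\end{equation}
and we will cross $X_2$. If $z\in\gamma$, then $Q_t\to\gamma$ and we are
done.

Suppose $z\notin\gamma$. Then $Z_{t_*}$ lies in $X_2$ and touches
$\gamma$ at $o$, and the arcs $b_t$ converge to the loop
$b_{t_*}=\partial Z_{t_*}$. By \eqref{Bsmall},
\begin{equation}\label{loopsmall}
|\partial Z_t|\le D/2\qquad\text{for all }t\ge t_* .
\end{equation}
The path $Q_{t_*}$ is $\gamma$ with this loop inserted at $o$, and it
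remains to remove the loop. We follow the shrinking curves along
minimizing geodesics, a device familiar from \cite{Cr,Ma,LNR}.

Choose segments $\alpha$ from $p$ to $z$ and $\beta$ from $z$ to $q$.
Apart from $p$ and $q$ they lie in the interior of $X_2$, and they meet
only at $z$. They cross $\partial Z_t$ at single points $x_t$ and $y_t$.
Since their parts outside $Z_t$ are disjoint, $x_t$ precedes $y_t$ along
$b_t$ for $t\le t_*$. Thus these points split $b_t$ into three
consecutive arcs $m_t,n_t,m'_t$. Put $f_t=\dist(p,x_t)$ and
$g_t=\dist(y_t,q)$, and abbreviate the subscript $t_*$ to $*$. The
triangle inequality gives
\begin{equation}\label{tri}
f_t+|n_t|+g_t\ge d,\qquad f_*+g_*\le d+|m_*|+|m'_*|\le 3D/2 .
\end{equation}

Let $c$ be either of the two arcs of $\partial Z_*$ from $x_*$ to $y_*$.
Consider two paths from $p$ to $q$ which contain $c$:
\begin{itemize}
\item $\Gamma(c)$ follows $\gamma$ to $o$, then $m_*$, $c$ and $m'_*$,
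then $\gamma$ to $q$;
\item $\Sigma(c)$ follows $\alpha$ to $x_*$, then $c$, then $\beta$ to
$q$.
\end{itemize}

\emph{Step 1: from $\Gamma(c)$ to $\Sigma(c)$.} For $0\le t\le t_*$,
replace the arc $n_t$ of $Q_t$ by the path which follows $\alpha$ from
$x_t$ to $x_*$, then $c$, then $\beta$ from $y_*$ to $y_t$. By
\eqref{Bsmall}, \eqref{loopsmall} and \eqref{tri}, the result has length
\[
\begin{aligned}
d+B(t)-|n_t|&+(f_*-f_t)+|c|+(g_*-g_t)\\
&\le B(t)+f_*+g_*+|c|\ \le\ 5D/2 .
\end{aligned}
\]
For $t=t_*$ this path is $\Gamma(c)$. For $t=0$ it differs only in the
tiny balls from $\Sigma(c)$, whose length is at most $2D$. Thus
$\Gamma(c)$ and $\Sigma(c)$ are homotopic within the required bound.

\emph{Step 2: from one arc $c$ to the other.} For $t_*\le t<T$, follow
$\alpha$ to $x_t$, then one of the two arcs of $\partial Z_t$ to $y_t$,
then $\beta$ to $q$. This gives two continuous families of paths of
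length at most $|\alpha|+|\beta|+D/2\le 5D/2$. They start at the two
paths $\Sigma(c)$, and both converge to the path $\alpha\beta$ as
$t\to T$.

\emph{Step 3: conclusion.} For $c=n_*$ we have $\Gamma(c)=Q_{t_*}$. For
the other arc, $\Gamma(c)$ is $\gamma$ with two detours at $o$, one back
and forth along $m_*$ and one along $m'_*$. Retracting the detours
decreases the length. Together with the paths $Q_t$, these homotopies
join the two sides of $X_2$, and all of them lie in $X_2$.
\end{proof}

\section{A short sweepout}\label{ssimple}

A \emph{sweepout} is a one-parameter family of closed curves, beginning
and ending with constant curves, which defines a map $S^2\to S^2$ of
degree $\pm1$. We need the following result of G.~Chambers and
Y.~Liokumovich \cite[Theorems~1.1 and~1.2]{CL}.

\begin{theorem}[Chambers--Liokumovich]\label{CLthm}
A Riemannian $2$-sphere with a sweepout by curves of length less than
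$\Lambda$ has a simple closed geodesic of length at most $\Lambda$.
\end{theorem}

In general no sweepout has length bounded in terms of $D$ alone
\cite{Li}. We will construct one under assumption \eqref{none}.

Call a smooth closed disc \emph{shrinking} if it converges to a point
when its boundary moves by the curve shortening flow. We record three
standard consequences of Grayson's theorem and \eqref{none}.
\begin{itemize}
\item A smooth simple closed curve bounds at most one shrinking disc,
and exactly one if its length is at most $\Lambda$. Tiny metric balls
are shrinking.
\item A smooth disc in the interior of a shrinking disc is shrinking,
because disjoint curves remain disjoint under the flow.
\item Along a smooth isotopy of discs with perimeter less than
$\Lambda$, either all the discs are shrinking or none is. Indeed, a
shrinking disc eventually enters a tiny ball. By continuous dependence
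on the initial curve, each side of the curve is therefore shrinking for
an open set of parameters.
\end{itemize}

\begin{lemma}\label{shrink}
The interiors of shrinking discs form an admissible family.
\end{lemma}

\begin{proof}
If two such interiors covered $S^2$, the disc complementary to the first
would lie inside the second. It would then be shrinking as well, which
is impossible.

A segment has a thin disc neighbourhood of perimeter less than
$\Lambda$. Shortening the segment gives an isotopy, through such discs,
to a tiny ball. So segments are small.

Let $X$ be a lune. Its perimeter is at most $2D<\Lambda$. Push
$\partial X$ slightly along a transverse vector field, in both
directions, and round the corners. This gives an isotopy of smooth discs
of perimeter less than $\Lambda$, from a disc $\Omega^-$ in the interior
of $X$ to a disc $\Omega^+$ containing $X$ in its interior. If
$\Omega^+$ is shrinking, then $X$ is small. If not, the disc
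complementary to $\Omega^-$ is shrinking, and the lune complementary to
$X$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Assume \eqref{none}. By Lemma~\ref{shrink} and Theorem~\ref{five}, there
are segments $\gamma_1,\dots,\gamma_5$ from $p$ to $q$, in cyclic order,
with the following property. If $X_i$ is the lune between $\gamma_i$ and
$\gamma_{i+1}$, indices being taken modulo $5$, then all five double
lunes $X_i\cup X_{i+1}$ are small.

Among any three double lunes, two have disjoint interiors. Hence at most
two of them have angle greater than $\pi$ at $p$, and likewise at $q$.
So some double lune has both angles at most $\pi$. Apply
Proposition~\ref{cross} to it. After relabelling, $\gamma_1$ and
$\gamma_2$ are homotopic in $X_1$ through paths of length at most
$5D/2$. Closing up these paths with $\gamma_4$, we get closed curves of
length at most $7D/2$. They lead from $\partial(X_4\cup X_5)$ to
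$\partial(X_2\cup X_3)$ and sweep out $X_1$.

The lunes $X_4\cup X_5$ and $X_2\cup X_3$ are small, so they become
shrinking discs once their corners are rounded. Thus the boundary of
each contracts through curves of length less than $\Lambda$, by a
homotopy which represents that lune as a $2$-chain. The three homotopies
fit together into a family representing
\[
(X_4+X_5)+X_1+(X_2+X_3)=[S^2].
\]
This is a sweepout by curves of length less than $\Lambda$, and
Theorem~\ref{CLthm} contradicts \eqref{none}.

Hence for each $\Lambda>7D/2$ there is a simple closed geodesic of
length at most $\Lambda$. On $S^2$, the simple closed geodesics of
bounded length form a compact set. Letting $\Lambda\to7D/2$ completes
the proof.
\end{proof}

\section{Diameter of a Zoll sphere}\label{szoll}

Consider a reversible Finsler Zoll metric on $S^2$. The geodesic flow
makes the unit tangent bundle $\R P^3$ into a circle bundle over the
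space $G$ of oriented geodesics. Hence $G$ is a sphere and the Euler
number is $\pm2$. The canonical symplectic form $\omega$ of $G$
therefore has total area $2L$; compare \cite{We}. The Crofton formula
\cite[Theorem~5.2]{AB06} states that
$|c|=\frac14\int_G\#(\gamma\cap c)\,|\omega|$ for every piecewise smooth
curve $c$, where intersections are counted with multiplicity. In terms
of the probability measure $\mu=|\omega|/2L$,
\begin{equation}\label{crofton}
|c|=\frac L2\int_G\#(\gamma\cap c)\,d\mu(\gamma).
\end{equation}

We recall the proof of a well-known fact.

\begin{lemma}\label{meet}
Any two geodesics of a Zoll sphere intersect.
\end{lemma}

\begin{proof}
Fix $\gamma$ and remove its two orientations from $G$. The rest is
connected. In it, the set of geodesics meeting $\gamma$ is nonempty and
closed. It is also open, since all these intersections are transverse.
\end{proof}

Let $\U$ be the family of complements of geodesics, so that a set is
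small if some geodesic misses it. By Lemma~\ref{meet}, no two members of
$\U$ cover the sphere, and \emph{no geodesic is contained in a small
set}. Denote by $G(X)\subset G$ the set of geodesics which miss $X$.

\begin{lemma}\label{miss}
Let $d<L/2$. Every segment of length $d$ is small. Of two complementary
lunes with sides of length $d$, one is small, and this lune $X$
satisfies
\[
\mu(G(X))\ge 1-2d/L .
\]
\end{lemma}

\begin{proof}
By \eqref{crofton}, the mean number of intersections of a geodesic with
the segment is $2d/L<1$. This gives the first assertion.

Let $c$ be the common boundary of the lunes. Almost every geodesic
avoids its corners and is transverse to it, and so meets it an even
number of times. By \eqref{crofton}, the geodesics meeting $c$ have
measure at most $|c|/L=2d/L<1$. All the others lie on one and the same
side of $c$, by Lemma~\ref{meet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zoll}]
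For the first inequality we may assume $D<L/2$. Then $\U$ is admissible.
Let $X_1,\dots,X_5$ be the lunes given by Theorem~\ref{five}, and
$d\le D$ the length of their sides.

The five sets $G(X_i\cup X_{i+1})$ are pairwise disjoint. Indeed, the
complement of the union of two distinct double lunes lies in a third
double lune. The latter is small, so it contains no geodesic. By
Lemma~\ref{miss},
\[
5\,(1-2d/L)\le 1 ,
\]
that is, $L\le 5d/2\le 5D/2$.

For the second inequality we may assume $R<L/2$. Choose $p$ within
distance $R$ of every point. By Lemma~\ref{triple} and
Remark~\ref{local}, three segments from $p$, of a common length
$d\le R$, cut the sphere into three small lunes $X_1,X_2,X_3$. A
geodesic missing two of them would lie in the third. So the sets
$G(X_i)$ are disjoint, and $3(1-2d/L)\le1$. This gives $L\le 3R$.
\end{proof}

\section{Zoll metrics whose geodesics are circles}\label{sexamples}

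We now regard $S^2$ as the unit sphere of $\R^3$. By a \emph{circle} we
mean its intersection with a plane meeting the open unit ball. We use a
theorem of J.~C.~\'Alvarez Paiva and G.~Berck
\cite[Theorems~A and~B]{AB10}.

\begin{theorem}[\'Alvarez Paiva--Berck]\label{ABthm}
Suppose that a family of curves on a surface is parametrized by a
manifold $\mathcal G$, and that each tangent line is tangent to exactly
one curve of the family. Suppose that the resulting map from tangent
lines to $\mathcal G$ is a smooth fibration. Then for every smooth
positive measure $\nu$ on $\mathcal G$, the formula
$|c|=\int_{\mathcal G}\#(\gamma\cap c)\,d\nu(\gamma)$ defines a
reversible Finsler metric whose geodesics are the curves of the family.
\end{theorem}

The same paper classifies the families of circles with this property.
The following description of them is convenient for our purpose.

\begin{lemma}\label{extend}
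Let $C_1,\dots,C_n$ be circles, any two of which cross at two points.
There is a family of circles as in Theorem~\ref{ABthm}, parametrized by
$\R P^2$, which has members as close as we wish to each $C_i$. Any two
of its members cross at two points.
\end{lemma}

\begin{proof}
Write $C_i=\{x\in S^2:\langle x,\xi_i\rangle=h_i\}$. On the union $E$ of
the lines $\R\xi_i$, define $\tau(a\xi_i)=ah_i$. For some $\kappa<1$,
the planes of any two of the circles share a point of norm at most
$\kappa$. On the corresponding two lines, $\tau$ is the scalar product
with this point. So $\tau$ is $\kappa$-Lipschitz on $E$.

Extend $\tau$ to $\R^3$ as the odd part of the function
\[
\xi\mapsto\inf_{\eta\in E}\bigl(\tau(\eta)+\kappa\|\xi-\eta\|\bigr).
\]
Then average it over rotations close to the identity, with a smooth
weight. The resulting function, still denoted $\tau$, is
$\kappa$-Lipschitz and smooth away from $0$. It satisfies
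$\tau(a\xi)=a\tau(\xi)$ for all real $a$, and $\tau(\xi_i)$ is close to
$h_i$. Consider the circles
\[
C_\xi=\{x\in S^2:\langle x,\xi\rangle=\tau(\xi)\},\qquad
[\xi]\in\R P^2 .
\]

Let $x\in S^2$, and let $\eta\ne0$ be orthogonal to $x$. The function
$\lambda\mapsto\lambda-\tau(\eta+\lambda x)$ has derivative at least
$1-\kappa$. It therefore has a unique zero, depending smoothly on
$(x,\eta)$. So exactly one circle of the family passes through $x$ with
normal $\eta$. This identifies the manifold of tangent lines with the
circle bundle $\{(x,[\xi]):x\in C_\xi\}$ over $\R P^2$.

Finally, for independent $\xi,\xi'$ and real $a,b$ we have
\[
|a\tau(\xi)+b\tau(\xi')|=|\tau(a\xi)-\tau(-b\xi')|
\le\kappa\|a\xi+b\xi'\| .
\]
Hence the planes of $C_\xi$ and $C_{\xi'}$ share a point of norm at most
$\kappa$, and the two circles cross twice.
\end{proof}

\begin{proposition}\label{short}
Let $C_1,\dots,C_n$ be as in Lemma~\ref{extend}, with $n\ge2$. Let
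$K\subset S^2\times S^2$ be a compact set such that for each
$(x,y)\in K$, the points $x$ and $y$ lie in the same component of
$S^2\setminus C_i$ for some $i$. Then for every $\delta>0$ there is a
reversible Finsler Zoll metric with $L=2$ and
\[
\dist(x,y)\le 1-1/n+\delta\qquad\text{for all }(x,y)\in K .
\]
\end{proposition}

\begin{proof}
Shrink slightly each of the $2n$ open round discs bounded by the $C_i$.
By compactness, each pair in $K$ still lies in one of the smaller discs.
Take the family of Lemma~\ref{extend}, with members very close to the
$C_i$. For each $i$, the members which miss both smaller discs of $C_i$
contain a nonempty open set $N_i\subset\R P^2$. Choose a smooth positive
probability measure $\nu$ with $\nu(N_i)\ge1/n-\delta$ for all $i$, and
apply Theorem~\ref{ABthm}. Each geodesic is a circle which meets every
other one twice. So the metric is Zoll with $L=2$.

Let $x,y$ lie in one of the smaller discs of $C_i$. Some circle $c$
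through $x$ and $y$ is contained in that disc. It misses the members of
$N_i$, and meets almost every other member at most twice. Therefore
$2\dist(x,y)\le|c|\le2(1-1/n+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Let $w_1,\dots,w_4$ be the vectors
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
\]
The four closed caps $\{x\in S^2:\langle x,w_i\rangle\ge1\}$ are
pairwise tangent. The six points of tangency are the points $\pm e_k$ on
the coordinate axes, and complementary pairs of caps touch at antipodal
points.

Enlarge the caps slightly to closed caps $\Delta_i$. We may assume that
no point lies in three of them, and that each $\Delta_i\cap\Delta_j$
stays at Euclidean distance less than $1/10$ from the corresponding
point of tangency. Consider the six circles
\[
\partial\Delta_1,\ \dots,\ \partial\Delta_4,\qquad \{x_1=1/10\},\qquad
\{x_3=1/10\}.
\]
Any two of them cross twice. Here we use that on the boundary of an
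original cap, each coordinate ranges over $[-1/3,1]$ or $[-1,1/3]$.

We claim that any two points $x,y$ lie strictly on the same side of one
of these circles. This is clear if some $\Delta_i$ contains neither
point. Otherwise $x$ lies in two of the caps, and $y$ in the other two.
Then $x$ and $y$ are at distance less than $1/10$ from the same
coordinate axis $\R e_k$. For $m\in\{1,3\}$ with $m\ne k$, we get
$x_m<1/10$ and $y_m<1/10$, proving the claim.
Proposition~\ref{short} with $n=6$ and $K=S^2\times S^2$ now gives
$L=2$ and $D\le5/6+\delta$.

For the radius, use only $\partial\Delta_1$, $\partial\Delta_2$ and
$\partial\Delta_3$, and fix a point $p$ outside these three caps. Every
point of the sphere lies outside at least one of them. So
Proposition~\ref{short} applies with $n=3$ and $K=\{p\}\times S^2$, and
gives $L=2$ and $R\le2/3+\delta$.
\end{proof}

\end{document}
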